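\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\def\Z{\mathbb Z}\def\R{\mathbb R}\def\A{\mathbb A}
\def\Br{\mathrm{Br}}\def\Pic{\mathrm{Pic}}\def\Nef{\mathrm{Nef}}
\def\Hom{\mathrm{Hom}}\def\trop{\mathrm{trop}}\def\vol{\mathrm{vol}}
\def\bm{\mathbf m}\def\sC{\mathsf C}\def\sG{\mathsf G}\def\sZ{\mathsf Z}
\def\cD{\mathcal D}

\title[Semi-integral points over function fields]{Manin's conjecture for semi-integral points on toric varieties over function fields}
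\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove log Manin's conjecture for Campana points and integral points on smooth projective toric varieties, split or not, over every global function field and for every big line bundle. The number of points of height $d$ is $q^{ad}$ times a quasi-polynomial, up to a power-saving error. The saving is read off from the extremal rays of the nef cone of curves, and it is best possible when all weights are finite and at least $2$. We also show that faces with an analytic obstruction do not contribute to the main term for $\A^1$-curves, answering a question of Chen, Lehmann, and Tanimoto.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Log Manin's conjecture predicts how many semi-integral points of bounded height lie on a log Fano pair. For Campana points it was formulated in \cite{PSTVA}, with a revised leading constant in \cite{CLTBT}. For integral points it was formulated in \cite{Santens}. Toric varieties are a basic test case for both.

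Over function fields, Chen, Lehmann, and Tanimoto \cite[Theorems 1.6 and 1.8]{CLT26} proved the conjecture for Campana rational curves and for $\A^1$-curves. They work with a split toric variety over $\mathbb F_q(t)$ and with the log anticanonical height. Their formula for Campana curves holds after averaging over consecutive degrees, and their formula for $\A^1$-curves applies to one unobstructed face of the Clemens complex at a time. Neither has an error term.

This paper has two aims. The first is to remove all of these restrictions. The second is to find the true size of the error term.

\subsection{Main results}

Let $F$ be a global function field with constant field $\mathbb F_q$. Let $X$ be a smooth projective toric variety over $F$ whose open orbit is an arbitrary $F$-torus $T$. We attach a weight $m_i\in\Z_{\ge1}\cup\{\infty\}$ to each boundary divisor $\Delta_i$ and put $\Delta_\bm=\sum_i(1-1/m_i)\Delta_i$. Let $L$ be a divisor with a logarithmic height $h\colon T(F)\to\Z$.

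We count with respect to \emph{local conditions} $\Omega=(\Omega_v)$. These are compact open subsets of the $X(F_v)$ which impose the Campana condition at almost all places (Definition~\ref{defi:conditions}). Put
\[
N(\Omega,d)=\#\{x\in T(F)\mid h(x)=d,\ x\in\Omega_v\text{ for all }v\}.
\]
A \emph{quasi-polynomial} is a polynomial in $d$ whose coefficients are periodic functions of $d$.

\subsubsection*{Campana points on toric varieties}

Suppose that all weights are finite and that $L$ is big. Let $a$ be the least real number for which $aL+K_X+\Delta_\bm$ is pseudo-effective. Let $b$ be the codimension of the smallest face of the pseudo-effective cone containing this class. For a generator $\beta$ of an extremal ray of $\Nef_1(X)$, scaled so that $L.\beta=1$, put
\[
\delta(\beta)=\begin{cases}(aL+K_X+\Delta_\bm).\beta&\text{if this number is positive,}\\[2pt]
\displaystyle\min_{\Delta_i.\beta>0}\frac{\Delta_i.\beta}{m_i(m_i+1)}&\text{otherwise.}\end{cases}
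\]
Let $\delta>0$ be the minimum of the $\delta(\beta)$.

\begin{theo}[Theorem~\ref{theo:main}, Propositions~\ref{prop:constant} and \ref{prop:positive}, Corollary~\ref{coro:rigid}]\label{theo:introCampana}
There is a quasi-polynomial $P$ such that for every $\epsilon>0$
\[
N(\Omega,d)=q^{ad}P(d)+O(q^{(a-\delta+\epsilon)d}).
\]
If some point of $T(F)$ satisfies $\Omega$, then $P$ has degree $b-1$. Its leading coefficient is explicit for every $d$. For the log anticanonical class, the mean value of this coefficient is the constant predicted in \cite{CLTBT}.
\end{theo}

\subsubsection*{The optimal error term}

The exponent in Theorem~\ref{theo:introCampana} is sharp.

\begin{theo}[Theorem~\ref{theo:optimal}]\label{theo:introoptimal}
Suppose that $2\le m_i<\infty$ for all $i$. For every $F$, $X$, big $L$, and $h$, there are local conditions $\Omega$ for which the error term in Theorem~\ref{theo:introCampana} is not $o(q^{(a-\delta)d})$.
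\end{theo}

For example, on $\mathbb P^n$ with $L=\mathcal O(1)$ we have $a=\sum_i1/m_i$ and $\delta=\min_i1/(m_i(m_i+1))$. When some weight equals $1$, Theorem~\ref{theo:introCampana} still holds, but we do not determine the optimal exponent.

\subsubsection*{Integral points and $\A^1$-curves}

Now allow infinite weights, and let $U$ be the complement of the divisors of infinite weight. Fix a finite set $S_\infty$ of places at which no condition is imposed, and require $\Omega_v\subset U(F_v)$ elsewhere. The $\A^1$-curves of \cite{CLT26} are the case where $X$ is split, $F=\mathbb F_q(t)$, $S_\infty=\{\infty\}$, and $m_i\in\{1,\infty\}$.

Each face $A$ of the Clemens complex over $S_\infty$ has invariants $(a_A,b_A)$; see Section~\ref{subsec:invariants}. Theorem~\ref{theo:main} counts the points near any face, whether or not it is obstructed. Summing over the faces gives the following.

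\begin{theo}[Theorems~\ref{theo:all} and \ref{theo:obstructed}]\label{theo:introintegral}
Suppose that $L$ is big, or more generally $A$-big for every face $A$, and that infinitely many points of $T(F)$ satisfy $\Omega$. Let $(a,b)$ be the lexicographic maximum of the $(a_A,b_A)$. Then
\[
N(\Omega,d)=q^{ad}P(d)+O(q^{(a-\eta)d})
\]
for some $\eta>0$ and some quasi-polynomial $P$ of degree $b-1$. Suppose moreover that $L$ is a positive multiple of $-(K_X+\Delta_\bm)$, that $S_\infty\neq\emptyset$, and that $U_{F^s}$ has no non-constant units. Then the faces with an analytic obstruction contribute only to the lower order terms.
\end{theo}

The last assertion settles the question raised in the final remark of \cite[Section 6]{CLT26}.

\subsubsection*{The method of proof}

We record the class and the height of an adelic point in a finitely generated abelian group $\Gamma$. The generating series of all adelic points is then a function on $\Gamma$. By Riemann--Roch it is the convolution of a vector partition function with a rapidly decaying function. The main term comes from the quasi-polynomiality of partition functions on chambers. The error comes from wall crossing, and linear programming duality bounds it in terms of extremal rays. Varying the local conditions lets us isolate a single extremal ray, which proves Theorem~\ref{theo:introoptimal}.

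\subsection{History}

\subsubsection*{Manin's conjecture for toric varieties}

The number field case is due to Batyrev and Tschinkel \cite{BT96,BT98}. Our adelic heights, and the comparison of an Euler product with zeta functions of the boundary divisors, follow their work. Over function fields, Bourqui computed the pole at $s=1$ of the anticanonical height zeta function, first for split varieties \cite{Bou03} and then in general \cite{Bou11}. He replaced contour shifts by series over lattice points of cones, and our use of partition functions develops that idea. Big line bundles on split toric varieties of Picard rank two are treated in \cite{HMM}.

\subsubsection*{Semi-integral points}

Over number fields, Campana points on toric varieties were counted in \cite{PS24,SS24,Moerman}. Integral points were counted by Santens \cite{Santens}, after Wilsch \cite{Wilsch} discovered analytic obstructions. We take from \cite{Santens} the plan of counting near each face, and the counterpart of the last assertion of Theorem~\ref{theo:introintegral} over number fields appears there. The height integrals we use go back to \cite{CLT10}. Over function fields, the closest works are \cite{CLT26} and the motivic result of Faisant \cite{Faisant}, both for split varieties.

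\section{Preliminaries}

\noindent{\bf Notation}: The field $F$ has genus $g$, absolute Galois group $G$, decomposition groups $G_v$, and adele ring $\A_F$. For $F$ and its finite separable extensions, degrees of places and ideles are taken over $\mathbb F_q$. We put $q_v=q^{\deg v}$, and $\varpi_w$ denotes a uniformizer at $w$.

\subsection{Preliminaries on toric varieties}

\subsubsection*{Toric pairs}

Let $M$ and $N$ be the character and cocharacter lattices of $T_{F^s}$, of rank $n\geq 1$. The variety $X$ is given by a complete regular $G$-stable fan $\Sigma$. The divisors $\Delta_i$, $i\in I$, correspond to the $G$-orbits of ray generators. Choose $e_i$ in the $i$th orbit and let $F_i$ be its field of definition. Then $e_i$ defines a homomorphism $\iota_i\colon\mathrm{Res}_{F_i/F}\mathbb G_m\to T$.

Put $V=\Hom(M^G,\R)$ and let $\bar e_i\in V$ be the image of $e_i$. Let $I_0$ be the set of $i$ with $m_i<\infty$. We set $1/\infty=0$.

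\subsubsection*{Contact orders}

Define $\trop_v\colon T(F_v)\to N_\R^{G_v}$ by $\langle u,\trop_vx\rangle=v(u(x))$ for $u\in M$. Every $\nu\in N_\R$ is uniquely a sum $\sum_e\nu_ee$ with $\nu_e\ge0$ supported on the rays of one cone. For $\nu=\trop_vx$, the $\nu_e$ are the contact orders of $x$ with the geometric boundary components. We use the following standard facts; see \cite{Bou11,Oesterle}.

\begin{itemize}
\item The kernel of $\trop_v$ is the maximal compact subgroup $T(\mathfrak o_v)$, and its image is a lattice. The image is $N^{G_v}$ if $v$ is unramified in the splitting field.
\item The places $w\mid v$ of $F_i$ correspond to the $G_v$-orbits in $Ge_i$. The vector $\trop_v\iota_i(\varpi_w)$ is the sum of the orbit divided by the ramification index.
\item The map $\deg\colon T(\A_F)\to\Hom(M^G,\Z)$ given by $\sum_v\deg(v)\trop_v$ kills $T(F)$ and has finite cokernel. Its kernel $T(\A_F)^1$ is compact modulo $T(F)$. Moreover $\deg\iota_i(z)=\deg(z)\bar e_i$.
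\end{itemize}

A place $w$ of $F_i$ inherits all data attached to $i$, so we write $m_w$, $\bar e_w$, $\iota_w$, and so on.

A \emph{cone at $v$} is a set $\sigma$ of places $w\mid v$ of the fields $F_i$ whose orbits together generate a cone of $\Sigma$. For $k\in\Z_{\ge0}^\sigma$ put $\varpi^k=\prod_{w\in\sigma}\iota_w(\varpi_w)^{k_w}$. The map $\prod_{w\in\sigma}\iota_w$ extends continuously to $\prod_{w\in\sigma}F_{i,w}\to X(F_v)$. Let $p_\sigma$ be the image of the origin; thus $p_\emptyset=1$.

\begin{defi}
A \emph{face} is a finite set $A$ of places of infinite weight such that, for every $v$, the set $A_v$ of its elements above $v$ is a cone at $v$. We let $U_{A_v}\subset X_{F_v}$ be the complement of the components of infinite weight that are not in $A_v$.
\end{defi}

These are the faces of the analytic Clemens complex. If all weights are finite, the only face is $\emptyset$.

\subsubsection*{Heights and local conditions}

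Every line bundle on $X$ has a multiple of the form $L=\sum_i\lambda_i\Delta_i$ with $\lambda_i\in\Z$, because $\Pic(T)$ is finite. So we assume that $L$ has this form. Put $\varphi(\nu)=\sum_i\lambda_i\sum_{e\in Ge_i}\nu_e$.

A \emph{height} for $L$ is a sum $h=\sum_vh_v$ of functions $h_v\colon T(F_v)\to\Z$ with the following property: $h_v-\deg(v)\,\varphi\circ\trop_v$ extends to a locally constant function on $X(F_v)$, and it vanishes for almost all $v$. The degree of a section with respect to a model of $(X,L)$ is such a height.

\begin{defi}\label{defi:conditions}
A collection $\Omega=(\Omega_v)$ of compact open subsets $\Omega_v\subset X(F_v)$ is a set of \emph{local conditions} if for almost all $v$
\[
\Omega_v\cap T(F_v)=\{x\mid(\trop_vx)_e\in\{0\}\cup[m_i,\infty)\text{ for all $i$ and all }e\in Ge_i\}.
\]
We call this set \emph{standard}. We say that $\Omega$ has \emph{type $A$} if $\Omega_v\subset U_{A_v}(F_v)$ for all $v$. We write $\Omega_T=T(\A_F)\cap\prod_v\Omega_v$.
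\end{defi}

If the $\Delta_i$ with $m_i>1$ are smooth, as the conjecture of \cite{PSTVA} requires, the Campana points of any model are cut out by such conditions. In general we obtain the geometric Campana points of \cite[Section 2]{SS24}.

Let $K_v\subset T(F_v)$ be a compact open subgroup preserving $\Omega_v$ and $h_v$; one exists since $X(F_v)$ is compact. A \emph{cell with directions $\sigma$} is a set $\bigsqcup_{k\in\Z_{\ge0}^\sigma}t\varpi^kK_v$, where $\sigma$ is a cone at $v$ and
\[
h_v(t\varpi^k)=h_v(t)+\sum_{w\in\sigma}k_w\lambda_w\deg w\quad\text{for all }k.
\]

\begin{lemm}\label{lemm:cells}
For any choice of uniformizers the following hold.
\begin{enumerate}
\item The set $\Omega_v\cap T(F_v)$ is a finite disjoint union of cells.
\item If $x\in T(F_v)$ and $xp_\sigma\in\Omega_v$, then $\Omega_v$ contains a cell with directions $\sigma$ and base point $x\varpi^k$ for some $k$.
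\item If $x$ lies in a cell in $\Omega_v$ with directions $\sigma$, then $xp_{\sigma'}\in\Omega_v$ for all $\sigma'\subset\sigma$. In particular, if $\Omega$ has type $A$, then all directions of infinite weight lie in $A_v$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) For each cone $\sigma$ at $v$, the vectors $\trop_v\iota_w(\varpi_w)$, $w\in\sigma$, are linearly independent. The relative interiors of the cones they span partition $N_\R^{G_v}$. On $T(F_v)/K_v$ the map $\trop_v$ has finite kernel and discrete image. Hence the preimage of each relative interior is a finite disjoint union of sets $\bigsqcup_kt\varpi^kK_v$, with $\trop_vt$ in the half-open fundamental parallelepiped.

On such a set, $\deg(v)\varphi\circ\trop_v$ is affine in $k$ with slopes $\lambda_w\deg w$. The map $z\mapsto t\prod_w\iota_w(z_w)$ is continuous on the compact set $\prod_w\mathfrak o_w$. So there is a $k_0$ such that the indicator of $\Omega_v$ and the function $h_v-\deg(v)\varphi\circ\trop_v$ depend only on the numbers $\min(k_w,k_0)$. Subdividing according to these numbers gives cells.

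(2) When all $k_w$ are large, $x\varpi^k$ is close to $xp_\sigma$, and $\trop_v(x\varpi^k)$ lies in a fixed cone containing $\sigma$.

(3) The point $xp_{\sigma'}$ is a limit of points of the cell, and $\Omega_v$ is closed.
\end{proof}

\subsection{The invariants of a face}\label{subsec:invariants}

Fix a face $A$ and put $E=I_0\sqcup A$. Define
\[
\sC_A=\Big\{\beta\in\R_{\ge0}^E\ \Big|\ \sum_j\beta_j\bar e_j=0\Big\},\qquad L.\beta=\sum_j\lambda_j\beta_j,\qquad\kappa(\beta)=\sum_j\frac{\beta_j}{m_j}.
\]
We say that $L$ is \emph{$A$-big} if $L.\beta>0$ for all non-zero $\beta\in\sC_A$. A big divisor is $A$-big, since it is $\mathbb Q$-linearly equivalent to a boundary divisor with positive coefficients. If $T$ is split and $A$ lies over one place, then positive multiples of $-(K_X+\Delta_\bm)$ are also $A$-big, since the rays of $A$ are linearly independent.

Assume that $L$ is $A$-big. An \emph{extremal class} is a generator $\beta$ of an extremal ray of $\sC_A$ with $L.\beta=1$.

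\begin{defi}
Suppose $\sC_A\neq0$. Let $a=a_A$ be the maximum of $\kappa$ on the extremal classes. Let $\sC_{A,L}$ be the face of $\sC_A$ on which $\kappa(\beta)=aL.\beta$, and let $b=b_A$ be its dimension. Let $J\subset E$ be the union of the supports of its elements, and put $J_0=J\cap I_0$. For an extremal class $\beta$ put
\[
\delta(\beta)=\begin{cases}a-\kappa(\beta)&\text{if }\beta\notin\sC_{A,L},\\
\min\{\beta_i/(m_i(m_i+1))\mid i\in I_0,\ \beta_i>0\}&\text{if }\beta\in\sC_{A,L},\end{cases}
\]
with $\min\emptyset=\infty$. Let $\delta\in(0,\infty]$ be the minimum of the $\delta(\beta)$.
\end{defi}

If all weights are finite, then $\Pic(X)_\R=\R^I/M^G_\R$ and the $\Delta_i$ generate the pseudo-effective cone. Hence $\sC_\emptyset=\Nef_1(X)$, $\beta_i=\Delta_i.\beta$, and $\kappa(\beta)=-(K_X+\Delta_\bm).\beta$. We recover the invariants of the introduction.

In $V\times\R$ put $z_0=(0,1)$ and $\pi_j=(\bar e_j,\lambda_j)$. For a linear form $\omega$ on $V\times\R$ write $\omega_j=\omega(\pi_j)$. Farkas' lemma gives the following criterion.

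\begin{quote}
(F) Let $E'\subset E$, and let $t$ and $c_j$ $(j\in E')$ be real numbers. Suppose that $\sum_jc_j\beta_j\le t$ for every extremal class $\beta$ supported in $E'$. Then there is an $\omega$ with $\omega(z_0)=t$ and $\omega_j\ge c_j$ for all $j\in E'$.
\end{quote}

We will use the open sets $\cD^+\subset\cD$ given by
\begin{align*}
\cD^+&=\{\omega\mid\omega_j>1/m_j\text{ for }j\in E\},\\
\cD&=\{\omega\mid\omega_j>1/(m_j+1)\text{ for }j\in J_0,\ \ \omega_j>1/m_j\text{ for }j\in E\setminus J\}.
\end{align*}

\begin{lemm}\label{lemm:duality}
Suppose $\sC_A\ne0$.
\begin{enumerate}
\item There is a $\psi\in\cD$, in the closure of $\cD^+$, with $\psi(z_0)=a$ and $\psi_j=1/m_j$ for all $j\in J$.
\item Let $B\subset J$ be such that the $\bar e_j$, $j\in B$, are linearly independent, and let $\delta'<\delta$. There is an $\omega\in\cD$ with $\omega(z_0)=a-\delta'$ and $\omega_j\ge1/m_j$ for all $j\in B$.
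\end{enumerate}
\end{lemm}

\begin{proof}
By (F) with small positive $c_j$, there is a form $\psi^+$ with $\psi^+(z_0)=1$ and $\psi^+_j>0$ for all $j$.

(1) Apply (F) with $t=a$, with $c_j=1/m_j$ on $J$, and with $c_j=1/m_j+\epsilon$ off $J$, for small $\epsilon>0$. Pairing the resulting $\psi$ with an element of $\sC_{A,L}$ of support $J$ forces $\psi_j=1/m_j$ on $J$. Finally $\psi+s\psi^+\in\cD^+$ for all $s>0$.

(2) Choose $\delta'<\delta''<\delta$. Let $E'$ be the complement of $(J\cap A)\setminus B$. Put $c_j=1/(m_j+1)$ on $J_0\setminus B$ and $c_j=1/m_j$ on the rest of $E'$. Let $\beta$ be an extremal class supported in $E'$.

If $\beta\notin\sC_{A,L}$, then $\sum c_j\beta_j\le\kappa(\beta)=a-\delta(\beta)$. If $\beta\in\sC_{A,L}$, then its support lies in $J$ but not in $B$, so it contains some $i\in J_0\setminus B$. In that case
\[
\sum_jc_j\beta_j\le a-\frac{\beta_i}{m_i(m_i+1)}\le a-\delta(\beta).
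\]
So (F) applies with $t=a-\delta''$. Adding $(\delta''-\delta')\psi^+$ to the solution gives $\omega$.
\end{proof}

\section{The structure of the height zeta function}\label{sec:structure}

Fix a face $A$, an $A$-big divisor $L$ with a height $h$, and local conditions $\Omega$ of type $A$.

Let $S$ be a non-empty finite set of places containing the places below $A$. We require that for $v\notin S$ the torus is unramified, $\Omega_v$ is standard, and $h_v=\deg(v)\varphi\circ\trop_v$. Let $K=\prod_vK_v$, with $K_v$ as in Lemma~\ref{lemm:cells} and $K_v=T(\mathfrak o_v)$ for $v\notin S$. Put
\[
\Lambda=T(\A_F)/T(F)K,\qquad\Gamma=\Lambda\times\Z.
\]
These groups are finitely generated, and we write them additively. The degree map identifies $\Gamma_\R$ with $V\times\R$. We also regard $z_0=(0,1)$ as an element of $\Gamma$.

For $x\in T(F_v)$ let $\gamma_v(x)=(x,h_v(x))\in\Gamma$, and for $x\in T(\A_F)$ let $\gamma(x)=\sum_v\gamma_v(x_v)$. We also have homomorphisms
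\[
\theta_i\colon\A_{F_i}^\times\to\Gamma,\qquad z\mapsto(\iota_i(z),\lambda_i\deg z).
\]
The image of $\theta_i(z)$ in $\Gamma_\R$ is $\deg(z)\pi_i$. For a place $w$ of $F_i$ put $\theta_w=\theta_i(\varpi_w)$.

For a linear form $\omega$, let $\ell^1_\omega$ be the Banach algebra, under convolution, of functions $\Phi$ on $\Gamma$ with $\sum_y|\Phi(y)|q^{-\omega(y)}<\infty$. We write $[y]$ for the indicator function of $y$. For a unitary character $\xi$ of $\Gamma$ put
\[
\widehat\Phi(\xi,\omega)=\sum_y\Phi(y)\xi(y)q^{-\omega(y)}.
\]

Our version of the height zeta function is
\[
\sG=\sum_{x\in\Omega_T/K}[\gamma(x)]=\prod_v\sG_v,\qquad\sG_v=\sum_{x\in(\Omega_v\cap T(F_v))/K_v}[\gamma_v(x)].
\]
A coset of $K$ with trivial class in $\Lambda$ contains exactly $\#(T(F)\cap K)$ rational points. Therefore
\begin{equation}\label{eq:count}
N(\Omega,d)=\#(T(F)\cap K)\cdot\sG(dz_0).
\end{equation}

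For $i\in I_0$ and $\mu\ge1$ put $\sZ_{i,\mu}=\prod_w(1-[\mu\theta_w])^{-1}$, where $w$ runs over the places of $F_i$ not above $S$.

\begin{lemm}\label{lemm:RR}
If $z\in\A_{F_i}^\times$ has degree $k>0$, then $(1-q^k[\mu\theta_i(z)])\sZ_{i,\mu}$ has finite support.
\end{lemm}

\begin{proof}
The map $\theta_i$ factors through a ray class group whose modulus $\mathfrak f$ is supported exactly at the places above $S$. Let $n(c)$ be the number of effective divisors prime to $\mathfrak f$ in the ray class $c$. Then $\sZ_{i,\mu}$ is the pushforward of $n$ by $\mu\theta_i$. By Riemann--Roch, $n(c)$ is a fixed constant times $q^{\deg c}$ once $\deg c$ is large. There are finitely many classes of each degree, so $n(c)=q^kn(c-z)$ for all but finitely many $c$.
\end{proof}

For $j\in J_0$, choose an idele $z_j$ of $F_j$ of positive degree and put $\gamma_j=m_j\theta_j(z_j)$. For $w\in J\cap A$, let $\gamma_w$ be a positive multiple of $\theta_w$. In both cases the image of $\gamma_j$ in $\Gamma_\R$ is $k_j\pi_j$ for some $k_j>0$. If $\sC_A=0$ we take $J=\emptyset$.

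\begin{prop}\label{prop:factor}
We have $\sG\in\ell^1_\omega$ for $\omega\in\cD^+$, and
\[
R=\sG\cdot\prod_{j\in J}\big(1-q^{k_j/m_j}[\gamma_j]\big)
\]
lies in $\ell^1_\omega$ for every $\omega\in\cD$.
\end{prop}

\begin{proof}
Fix $\omega\in\cD$. Let $v\in S$. By Lemma~\ref{lemm:cells}, $\sG_v$ is a finite sum of terms
\[
[\gamma_v(t)]\prod_{w\in\sigma}(1-[\theta_w])^{-1}.
\]
If $w\notin J\cap A$, then $\omega(\theta_w)>0$, so the corresponding geometric series lies in $\ell^1_\omega$. If $w\in J\cap A$, multiplication by $1-[\gamma_w]$ turns it into a finite sum. Thus $\sG_v\prod_{w\in J\cap A_v}(1-[\gamma_w])\in\ell^1_\omega$.

Now let $v\notin S$. The terms of $\sG_v$ are indexed by the vectors $\nu\in N^{G_v}$ that satisfy the Campana condition. The term of $\nu$ has norm $q_v^{-s(\nu)}$, where $s(\nu)=\sum_i\omega_i\sum_{e\in Ge_i}\nu_e$. For $i\in I_0$ we have $m_i\omega_i>1/2$ and $(m_i+1)\omega_i>1$, and $m_i\omega_i>1$ if $i\notin J$.

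Hence there is an $\eta>0$ such that $s(\nu)\ge1+\eta$ unless $\nu$ is $0$ or a conjugate of some $m_je_j$ with $j\in J_0$. Since $\sum_\nu2^{-s(\nu)}<\infty$, the terms with $s(\nu)\ge1+\eta$ have total norm $O(q_v^{-1-\eta})$.

The conjugates of $m_je_j$ fixed by $G_v$ give exactly the terms $[m_j\theta_w]$, for the places $w\mid v$ of $F_j$ with $\deg w=\deg v$. After shrinking $\eta$, the element $[m_j\theta_w]$ has norm at most $q_v^{-(1+\eta)/2}$ for these places, and at most $q_v^{-1-\eta}$ for the other places above $v$. Therefore
\begin{equation}\label{eq:euler}
\sG_v\prod_{j\in J_0}\prod_{w\mid v}(1-[m_j\theta_w])=1+O(q_v^{-1-\eta})\quad\text{in }\ell^1_\omega.
\end{equation}
The product of these elements over $v\notin S$ converges in $\ell^1_\omega$ to a function $Q$ which does not depend on $\omega$.

For $\omega\in\cD^+$, the $\sZ_{j,m_j}$ and all the geometric series above converge, and
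\[
\sG=Q\prod_{j\in J_0}\sZ_{j,m_j}\prod_{v\in S}\sG_v.
\]
Since $k_j/m_j=\deg z_j$ for $j\in J_0$, Lemma~\ref{lemm:RR} finishes the proof.
\end{proof}

\section{Counting Campana points on toric varieties}

We keep the setting of Section~\ref{sec:structure}. In particular, infinite weights are allowed.

\subsection{The main result}

We need the following theorem on vector partition functions \cite{Sturmfels,SV}. Let $(\gamma_j)_{j\in J}$ generate a full lattice $\Gamma_0$ in a real vector space $W$, and suppose that they lie in an open half-space. Put
\[
p(z)=\#\Big\{x\in\Z_{\ge0}^J\ \Big|\ \sum_jx_j\gamma_j=z\Big\}.
\]
A \emph{wall} is a cone spanned by $\dim W-1$ linearly independent $\gamma_j$. A \emph{chamber} is a connected component of the complement of the walls in the cone spanned by all the $\gamma_j$. Then for each chamber $\mathfrak c$ there is a quasi-polynomial $p_{\mathfrak c}$ on $\Gamma_0$, of degree at most $\#J-\dim W$, which agrees with $p$ on the closure of $\mathfrak c$.

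\begin{theo}\label{theo:main}
Let $A$ be any face, let $L$ be $A$-big, and let $\Omega$ have type $A$. If $\sC_A=0$, only finitely many points of $T(F)$ satisfy $\Omega$. Otherwise there is a quasi-polynomial $P$ of degree at most $b-1$ such that, for every $\delta'<\delta$,
\[
N(\Omega,d)=q^{ad}P(d)+O(q^{(a-\delta')d})\quad\text{as }d\to\infty.
\]
\end{theo}

\begin{proof}
If $\sC_A=0$, then (F) gives an $\omega\in\cD^+$ with $\omega(z_0)=0$. So $\sum_d\sG(dz_0)<\infty$ by Proposition~\ref{prop:factor}. From now on let $\sC_A\ne0$ and $0<\delta'<\delta$.

\emph{Step 1: a convolution formula.} After replacing the $\gamma_j$ by a common multiple, we may assume that they generate a torsion-free subgroup $\Gamma_0\subset\Gamma$. It is a lattice in the span $W$ of the $\pi_j$, $j\in J$. The $\gamma_j$ lie in an open half-space because $L$ is $A$-big.

Some $\beta\in\sC_{A,L}$ has support $J$ and $L.\beta=1$, and then $z_0=\sum\beta_j\pi_j$. So $z_0$ is interior to the cone spanned by the $\gamma_j$, and $\#J-\dim W=b-1$. Moreover a positive multiple of $z_0$ lies in $\Gamma_0$.

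Extend $p$ and the $p_{\mathfrak c}$ by zero to $\Gamma$. Take $\psi$ from Lemma~\ref{lemm:duality} and put $\widetilde R(y)=R(y)q^{-\psi(y)}$. Since $\psi(\gamma_j)=k_j/m_j$, Proposition~\ref{prop:factor} gives
\begin{equation}\label{eq:convolution}
q^{-ad}\sG(dz_0)=\sum_y\widetilde R(y)\,p(dz_0-y).
\end{equation}
Only those $y$ whose image lies in $W$ contribute, and we consider only these. Fix a norm $|\cdot|$ on $W$. Because $\cD$ is open,
\begin{equation}\label{eq:moments}
\sum_y|R(y)|q^{-\omega(y)}(1+|y|)^{\#J}<\infty\quad\text{for all }\omega\in\cD.
\end{equation}

\emph{Step 2: the main term.} Call a wall \emph{transverse} if its span does not contain $z_0$. Let $d(y)$ be the largest real $t$ such that $tz_0-y$ lies in a transverse wall. Such a $t$ exists, since the line enters the cone through a facet. We have $|d(y)|\ll|y|$.

We claim that the ray $\{tz_0-y\mid t>d(y)\}$ lies in the closure of a single chamber $\mathfrak c(y)$. Fix $t_0>d(y)$ and let $y'\in W$ be general and close to $y$. The ray $\{tz_0-y'\mid t\ge t_0\}$ avoids the transverse walls by continuity, and it avoids the other walls because $y'$ is general. It eventually enters the cone, so it lies in one chamber. There are finitely many chambers, so letting $y'\to y$ and $t_0\to d(y)$ proves the claim.

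Put $P_y(d)=p_{\mathfrak c(y)}(dz_0-y)$. These are quasi-polynomials of degree at most $b-1$. They have a common period, and their coefficients are $O((1+|y|)^{b-1})$. By \eqref{eq:moments} with $\omega=\psi$,
\[
P(d)=\#(T(F)\cap K)\sum_y\widetilde R(y)P_y(d)
\]
is a quasi-polynomial of degree at most $b-1$.

\emph{Step 3: the error term.} We have $p(dz_0-y)=P_y(d)$ when $d>d(y)$. By \eqref{eq:count} and \eqref{eq:convolution}, for $d>0$,
\[
q^{-ad}N(\Omega,d)-P(d)\ll\sum_{d(y)\ge d}|\widetilde R(y)|(1+|y|)^{\#J}.
\]
For $y$ in this sum, $d(y)z_0-y$ lies in a transverse wall, spanned by $\gamma_j$ for $j\in B$, say. The $\bar e_j$, $j\in B$, are then linearly independent.

Let $\omega^B\in\cD$ be given by Lemma~\ref{lemm:duality}(2), and put $\ell=\psi-\omega^B$. Then $\ell(z_0)=\delta'$ and $\ell\le0$ on the wall. Hence $\ell(y)\ge\delta'd(y)\ge\delta'd$, and so
\[
|\widetilde R(y)|\le q^{-\delta'd}\,|R(y)|q^{-\omega^B(y)}.
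\]
There are finitely many $B$, so \eqref{eq:moments} bounds the error by $O(q^{-\delta'd})$.
\end{proof}

\subsection{The leading constant}

Assume $\sC_A\ne0$, and let $\mathsf c(d)$ be the coefficient of $d^{b-1}$ in $P$.

Let $\vartheta$ be a non-zero invariant top form on $T$. For a Galois lattice $\Pi$ put $L_*(1,\Pi)=\lim_{s\to1}(1-q^{1-s})^{\mathrm{rk}\,\Pi^G}L(s,\Pi)$. We give $T(\A_F)$ the Tamagawa measure
\[
dx=q^{n(1-g)}L_*(1,M)^{-1}\prod_vL_v(1,M)|\vartheta|_v.
\]
Put $\varrho(\omega)=\prod_{j\in J}\big((\omega_j-1/m_j)\log q\big)$. For a unitary character $\chi$ of $T(\A_F)/T(F)$ and $|\zeta|=1$, define the regularized height integral
\[
\hat\tau(\chi,\zeta)=\lim_{\omega\to\psi,\ \omega\in\cD^+}\varrho(\omega)\int_{\Omega_T}\chi(x)\zeta^{h(x)}q^{-\omega(\gamma(x))}\,dx.
\]
The integral vanishes unless $\chi$ is trivial on $K$. In that case $\xi=(\chi,\zeta)$ is a character of $\Gamma$.

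Let $\Gamma_J\subset\Gamma$ be generated by the groups $m_j\theta_j(\A_{F_j}^\times)$ for $j\in J_0$ and by the groups $\theta_i(F_{i,w}^\times)$ for the places $w\in J\cap A$. Let $\Xi$ be the compact dual of $\Gamma/\Gamma_J$, with its probability measure.

For a subgroup $\Gamma'\subset\Gamma$ whose image spans $W$, give $W$ the Haar measure in which that image has covolume $\#\Gamma'_{\mathrm{tors}}$. Divide Lebesgue measure on $\R^J$ by this measure along the map $\beta\mapsto\sum\beta_j\pi_j$. Let $\mathsf v(\Gamma')$ be the resulting volume of the polytope $\{\beta\in\sC_{A,L}\mid L.\beta=1\}$. If $\Gamma''\subset\Gamma'$ has finite index, then $\mathsf v(\Gamma'')=[\Gamma':\Gamma'']\,\mathsf v(\Gamma')$.

\begin{prop}\label{prop:constant}
The limits $\hat\tau(\chi,\zeta)$ exist. With $C=\#(T(F)\cap K)\,\mathsf v(\Gamma_J)/\vol(K)$, we have
\begin{align}
\mathsf c(d)&=C\int_\Xi\zeta^{-d}\,\hat\tau(\chi,\zeta)\,d\xi\label{eq:c1}\\
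&=C\lim_{\omega\to\psi,\ \omega\in\cD^+}\varrho(\omega)\int_{\Omega_T\cap\gamma^{-1}(dz_0+\Gamma_J)}q^{-\omega(\gamma(x))}\,dx.\label{eq:c2}
\end{align}
\end{prop}

\begin{proof}
Fix $y$. If $dz_0-y\in\Gamma_0$, then $p(dz_0-y)$ counts the points of a coset of the lattice $\ker(\Z^J\to\Gamma_0)$ in a polytope. After scaling by $1/d$, these polytopes converge to $\{x\ge0\mid\sum x_j\gamma_j=z_0\}$. This has dimension $b-1$, and its volume with respect to the lattice is $\mathsf v(\Gamma_0)/\prod_jk_j$. Hence
\begin{equation}\label{eq:c0}
\mathsf c(d)=\#(T(F)\cap K)\,\frac{\mathsf v(\Gamma_0)}{\prod_jk_j}\sum_{y\in dz_0+\Gamma_0}\widetilde R(y).
\end{equation}

For every choice of the $\gamma_j$ in Proposition~\ref{prop:factor}, the integral defining $\hat\tau(\xi)$ equals
\[
\vol(K)\,\widehat R(\xi,\omega)\prod_{j\in J}\big(1-\xi(\gamma_j)q^{-k_j(\omega_j-1/m_j)}\big)^{-1},
\]
and $\widehat R(\xi,\omega)$ is jointly continuous for $\omega\in\cD$. So the limit exists. It is $\vol(K)\widehat R(\xi,\psi)/\prod_jk_j$ if all $\xi(\gamma_j)=1$, and it is $0$ otherwise. The possible choices of the $\gamma_j$, for all ideles of positive degree and all uniformizers, generate $\Gamma_J$. Therefore $\hat\tau(\xi)=0$ for $\xi\notin\Xi$.

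Now apply Fourier inversion on $\Gamma/\Gamma_0$ to \eqref{eq:c0}. The group $\Xi$ has index $[\Gamma_J:\Gamma_0]$ in the dual of $\Gamma/\Gamma_0$, and we obtain \eqref{eq:c1}. The limit defining $\hat\tau$ is uniform on $\Xi$, so orthogonality of characters gives \eqref{eq:c2}.
\end{proof}

\subsubsection*{Positivity}

We bound \eqref{eq:c2} from below by shrinking the domain of integration. This idea comes from \cite[Theorem 7.1]{CLTBT} and is also used in \cite{CLT26}. Let $\Lambda_J$ be the image of $\Gamma_J$ in $\Lambda$, and write $p_v=p_{J\cap A_v}$. Note that $p_v=1$ if all weights are finite.

\begin{prop}\label{prop:positive}
The following conditions are equivalent:
\begin{enumerate}
\item $\mathsf c(d)$ is not identically zero;
\item there is an $x\in T(F)$ with $xp_v\in\Omega_v$ for all $v$;
\item there is an $x\in T(\A_F)$ whose class lies in $\Lambda_J$, with $x_vp_v\in\Omega_v$ for all $v$.
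\end{enumerate}
\end{prop}

\begin{proof}
(1) $\Rightarrow$ (2): By Lemma~\ref{lemm:cells}, $\Omega_T$ is a finite disjoint union of \emph{boxes}, that is, products of cells for $v\in S$ and standard sets for $v\notin S$. The proofs of Theorem~\ref{theo:main} and of \eqref{eq:c0} apply without change to each box.

If a box lacks a direction $w\in J\cap A$, then its function $\widetilde R$ is $1-[\gamma_w]$ times a summable function. Its sum over each coset of $\Gamma_0$ is then zero. So some box containing all directions in $J\cap A$ has a non-zero leading coefficient, and hence contains a rational point $x$. Now apply Lemma~\ref{lemm:cells}(3).

(2) $\Rightarrow$ (3): This is clear.

(3) $\Rightarrow$ (1): Choose a finite set $S'\supset S$ such that $x_v\in K_v$ for $v\notin S'$. We define a subset $\Omega'\subset\Omega_T$ place by place.
\begin{itemize}
\item For $v\in S$, take a cell with directions $J\cap A_v$ and base point $x_v\varpi^k$, as in Lemma~\ref{lemm:cells}(2).
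\item For $v\in S'\setminus S$, take $x_vK_v$.
\item For $v\notin S'$, take the points whose image under $\trop_v$ is $0$ or a conjugate of some $m_je_j$ with $j\in J_0$.
\end{itemize}
Then $\gamma(\Omega')$ lies in one coset of $\Gamma_J$. As the class of $x$ is in $\Lambda_J$, this coset has the form $dz_0+\Gamma_J$.

Up to a factor with a positive limit as $\omega\to\psi$, the integral of $q^{-\omega(\gamma(\cdot))}$ over $\Omega'$ is
\[
\prod_{w\in J\cap A}(1-q^{-\omega_w\deg w})^{-1}\prod_{v\notin S'}\Big(1+\sum_{j\in J_0}\ \sum_{\substack{w\mid v\text{ in }F_j\\ \deg w=\deg v}}q_v^{-m_j\omega_j}\Big).
\]
The second product is $\gg\prod_{j\in J_0}\zeta_{F_j}(m_j\omega_j)$. So the whole expression is $\gg\varrho(\omega)^{-1}$, and \eqref{eq:c2} gives $\mathsf c(d)>0$.
\end{proof}

\subsubsection*{The conjecture in \cite{CLTBT}}

We use two results which hold for every torus over $F$, including the parts of order divisible by the characteristic. The first is the formula of Ono and Oesterl\'e \cite[Chapter IV]{Oesterle}:
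\begin{equation}\label{eq:ono}
\frac{\vol(T(\A_F)^1/T(F))}{[\Hom(M^G,\Z):\deg T(\A_F)]}=\frac{\#\Pic(T)}{\#\Sha(T)}.
\end{equation}
The second is Poitou--Tate duality \cite[Section 1.2]{Rosengarten}. We have $\Br_1(T)/\Br(F)\cong H^2(F,M)$ by \cite[Lemma 6.9]{Sansuc}. The Brauer--Manin pairing $\mathfrak b\mapsto\chi_{\mathfrak b}$ maps this group onto the group of finite order characters of $T(\A_F)/T(F)$, with kernel of order $\#\Sha(T)$.

The residue of $\mathfrak b$ along $\Delta_i$ is its image $\partial_i\mathfrak b$ in $H^2(F,\Z[Ge_i])=H^1(F_i,\mathbb Q/\Z)$. By functoriality it corresponds to the Hecke character $\chi_{\mathfrak b}\circ\iota_i$.

Let $\Br_J\subset\Br_1(T)$ consist of those $\mathfrak b$ such that $m_j\partial_j\mathfrak b=0$ for all $j\in J_0$, and such that $\partial_i\mathfrak b$ is trivial at $w$ for each place $w\in J\cap A$ of $F_i$. For $J=I$ this is the algebraic Campana Brauer group $\Br_1(X,\Delta_\bm)$.

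\begin{coro}\label{coro:rigid}
Suppose that the $\bar e_j$, $j\in J$, span $V$. Put $\alpha=\mathsf v_0/\#\Pic(T)$, where $\mathsf v_0$ is defined like $\mathsf v$, using the lattice $\Hom(M^G,\Z)\times\Z$. Then $\Xi$ is finite and
\[
\mathsf c(d)=\alpha\cdot\#\Sha(T)\sum_{(\chi,\zeta)\in\Xi}\zeta^{-d}\,\hat\tau(\chi,\zeta).
\]
The mean value of $\mathsf c(d)$ is $\alpha\sum_{\mathfrak b\in\Br_J/\Br(F)}\hat\tau(\chi_{\mathfrak b},1)$, and only finitely many terms are non-zero.
\end{coro}

\begin{proof}
Here $W=\Gamma_\R$, so $\#\Xi=[\Gamma:\Gamma_J]$ is finite. We have
\[
\frac{\mathsf v(\Gamma_J)}{\#\Xi}=\mathsf v(\Gamma)=\mathsf v_0\,\frac{[\Hom(M^G,\Z):\deg T(\A_F)]}{\#\Lambda_{\mathrm{tors}}}.
\]
Also $\vol(T(\A_F)^1/T(F))=\#\Lambda_{\mathrm{tors}}\vol(K)/\#(T(F)\cap K)$. The first formula now follows from \eqref{eq:c1} and \eqref{eq:ono}.

Taking the mean retains the terms with $\zeta=1$. The pairs $(\chi,1)\in\Xi$ are exactly the $(\chi_{\mathfrak b},1)$ with $\mathfrak b\in\Br_J$ and $\chi_{\mathfrak b}$ trivial on $K$. Each arises from $\#\Sha(T)$ classes, and the other $\mathfrak b$ contribute zero.
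\end{proof}

Suppose that all weights are finite and $L=\sum_i(m/m_i)\Delta_i$, which represents $-m(K_X+\Delta_\bm)$. Then $a=1/m$, $J=I$, and $b=\mathrm{rk}\,\Pic(X)$. The exact sequence $0\to M^G\to\Z^I\to\Pic(X)\to\Pic(T)\to0$ shows that
\[
\alpha=\frac1{(b-1)!}\int_{\Nef_1(X)}e^{-L.\beta}\,d\beta,
\]
where $d\beta$ is normalized by the lattice dual to $\Pic(X)$.

Put $\Pi=\Pic(X_{F^s})$, so that $\prod_i\zeta_{F_i}(s)=L(s,M)L(s,\Pi)$. Divide the height integral by $\prod_i\zeta_{F_i}(m_i\omega_i)$ and use \eqref{eq:euler} to pass to the limit. For $(\chi,1)\in\Xi$ this gives
\[
\hat\tau(\chi,1)=\frac{q^{n(1-g)}L_*(1,\Pi)}{\prod_im_i}\prod_vL_v(1,\Pi)^{-1}\int_{\Omega_v\cap T(F_v)}\chi(x)\,q^{-h_v(x)/m}\,|\vartheta|_v.
\]
This is $\prod_im_i^{-1}$ times the integral of $\chi$ against the Campana Tamagawa measure of \cite{PSTVA}. So the mean value in Corollary~\ref{coro:rigid} is the constant of \cite[Conjecture 8.3]{CLTBT}, written for function fields. This completes the proof of Theorem~\ref{theo:introCampana}.

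\begin{rema}
In this situation, a point of $\Omega_T$ orthogonal to $\Br_1(X,\Delta_\bm)$ satisfies condition (3) of Proposition~\ref{prop:positive}. Thus the algebraic Brauer--Manin obstruction is the only obstruction to the existence of a point of $T(F)$ satisfying $\Omega$.
\end{rema}

\subsection{The error term}

\begin{theo}\label{theo:optimal}
Suppose that $2\le m_i<\infty$ for all $i$ and that $L$ is big. There are local conditions $\Omega$ such that no quasi-polynomial $P$ satisfies
\[
N(\Omega,d)=q^{ad}P(d)+o(q^{(a-\delta)d}).
\]
\end{theo}

\begin{proof}
\emph{Step 1: reduction to a statement about one Euler product.} Take any $S$ and $K$ as in Section~\ref{sec:structure}. Enlarge $S$ so that $\prod_{v\in S}T(F_v)\to\Lambda$ is surjective, and put $\sG^S=\prod_{v\notin S}\sG_v$.

For $t\in\prod_{v\in S}T(F_v)$, consider the local conditions which are $t_vK_v$ on $S$ and standard elsewhere. Their counting function is
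\[
\#(T(F)\cap K)\,\sG^S\Big(dz_0-\sum_{v\in S}\gamma_v(t_v)\Big).
\]
Suppose that the theorem fails. Then $\Phi=\sG^S$ has the following property:
\begin{quote}
$(*)$ For every $y\in\Gamma$, the function $d\mapsto\Phi(y+dz_0)$ is $q^{ad}$ times a quasi-polynomial, up to $o(q^{(a-\delta)d})$.
\end{quote}
This property is preserved when $\Phi$ is multiplied by a function of finite support.

\emph{Step 2: choice of a linear form.} Let $\beta$ be an extremal class with $\delta(\beta)=\delta$, and let $B$ be its support. Put $\mu_i=m_i+1$ for $i\notin B$ and $\mu_i=m_i$ for $i\in B$, with one exception. If $\beta\in\sC_{\emptyset,L}$, put $\mu_i=m_i+1$ for one index $i\in B$ attaining the minimum in $\delta(\beta)$. In either case $\sum_i\beta_i/\mu_i=a-\delta$.

Let $\beta'\ne\beta$ be another extremal class. If $\beta'\notin\sC_{\emptyset,L}$, then $\sum\beta'_i/\mu_i\le\kappa(\beta')\le a-\delta$. If $\beta'\in\sC_{\emptyset,L}$, the same bound holds because the support of $\beta'$ is not contained in $B$.

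By (F) there is a form $\psi'$ with $\psi'(z_0)=a-\delta$ and $\psi'_i\ge1/\mu_i\ge1/(m_i+1)$ for all $i$. Pairing with $\beta$ shows that $\psi'_i=1/\mu_i$ for $i\in B$.

\emph{Step 3: removing the poles.} Put $Q'=\sG^S\prod_i\sZ_{i,m_i}^{-1}\sZ_{i,m_i+1}^{-1}$. We have $m_i\psi'_i\ge2/3$ and $(m_i+2)\psi'_i>1$. So the argument for \eqref{eq:euler} shows that the Euler factors of $Q'$ are $1+O(q_v^{-1-\eta})$ in $\ell^1_{\psi'}$. Each has positive transform at $(1,\psi')$. Hence $Q'\in\ell^1_{\psi'}$ and $\widehat{Q'}(1,\psi')>0$.

Choose ideles $z_i$ of $F_i$ of degrees $d_i>0$. For $\mu\in\{m_i,m_i+1\}$, the function
\[
Y_{i,\mu}=(1-q^{d_i}[\mu\theta_i(z_i)])\sZ_{i,\mu}
\]
has finite support by Lemma~\ref{lemm:RR}. Its transform at $(1,\psi')$ is the value of $(1-q^{d_i(1-s)})\zeta^S_{F_i}(s)$ at $s=\mu\psi'_i>1/2$, where $\zeta^S_{F_i}$ omits the Euler factors above $S$. This value is non-zero by Weil's Riemann hypothesis. Therefore $R'=Q'\prod_{i,\mu}Y_{i,\mu}$ lies in $\ell^1_{\psi'}$, and $\widehat{R'}(1,\psi')\ne0$.

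\emph{Step 4: the contradiction.} For $i\in B$ put $\gamma'_i=\mu_i\theta_i(z_i)$, and set
\[
\Phi=R'\prod_{i\in B}(1-q^{d_i}[\gamma'_i])^{-1}.
\]
This is $\sG^S$ times a function of finite support, so it satisfies $(*)$.

The $\gamma'_i$ are linearly independent, because $\beta$ is extremal and $L.\beta\ne0$. Since $z_0=\sum\beta_i\pi_i$, there are positive integers $r$ and $r_i$ with $rz_0=\sum_{i\in B}r_i\gamma'_i$ in $\Gamma$. Let $\Gamma'$ be the group generated by the $\gamma'_i$. As $\psi'(\gamma'_i)=d_i$, we have for $d\to\infty$ through multiples of $r$
\[
q^{-\psi'(y)}q^{-(a-\delta)d}\,\Phi(y+dz_0)\longrightarrow\sum_{y'\in y+\Gamma'}R'(y')q^{-\psi'(y')}.
\]
The sum of the right side over all cosets is $\widehat{R'}(1,\psi')\ne0$. So for some $y$ we have $|\Phi(y+dz_0)|\asymp q^{(a-\delta)d}$ along the multiples of $r$. The quasi-polynomial in $(*)$ then tends to zero along this progression, so it vanishes there. This contradicts $(*)$.
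\end{proof}

\section{Counting integral points and $\A^1$-curves}

Let $S_\infty$ be a finite set of places. Suppose that $\Omega_v=X(F_v)$ for $v\in S_\infty$ and $\Omega_v\subset U(F_v)$ for the other places. In this section all faces lie over $S_\infty$. We assume that $L$ is $A$-big for every face $A$, and that some $x\in T(F)$ satisfies $\Omega$.

For a face $A$, define local conditions $\Omega^A$ of type $A$ as follows. Off $S_\infty$ they agree with $\Omega$. For $v\in S_\infty$, reduce points of $X(F_v)$ in the split toric model over the valuation ring of a local splitting field. Let $\Omega^A_v$ consist of the points whose reduction lies on no component of infinite weight outside $A_v$.

The sets $\Omega^A_T$ cover $\Omega_T$, and $\Omega^A_T\cap\Omega^{A'}_T=\Omega^{A\cap A'}_T$. So if $A^1,\dots,A^s$ are the maximal faces, then
\begin{equation}\label{eq:inclusion}
N(\Omega,d)=\sum_{\emptyset\ne H\subset\{1,\dots,s\}}(-1)^{\#H-1}N\big(\Omega^{\bigcap_{k\in H}A^k},d\big).
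\end{equation}

\subsection{The main result}

\begin{theo}\label{theo:all}
If $\sC_A=0$ for all $A$, only finitely many points of $T(F)$ satisfy $\Omega$. Otherwise let $(a,b)$ be the lexicographic maximum of $(a_A,b_A)$ over the faces with $\sC_A\ne0$. Then there are $\eta>0$ and a quasi-polynomial $P$ of degree $b-1$ such that
\[
N(\Omega,d)=q^{ad}P(d)+O(q^{(a-\eta)d}).
\]
\end{theo}

\begin{proof}
Applying Theorem~\ref{theo:main} to the terms of \eqref{eq:inclusion} gives the first assertion, and it gives the formula with $\deg P\le b-1$.

Let $A$ attain the maximum. For $v\in S_\infty$, replace $\Omega_v$ by a compact open neighborhood of $xp_{J\cap A_v}$ in $U_{A_v}(F_v)$. The new conditions have type $A$ and satisfy Proposition~\ref{prop:positive}(2). Their counting function is a lower bound for $N(\Omega,d)$, so $\deg P=b-1$.
\end{proof}

\subsection{Analytic obstructions}

Call a face $A$ \emph{unobstructed} if the $\bar e_j$, $j\in I_0\sqcup A$, generate $V$ as a cone. For split $T$ and a single place, this says that $U_{A_v}$ has no non-constant regular function, which is the definition used in \cite[Section 6.1]{CLT26}.

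\begin{theo}\label{theo:obstructed}
Suppose that $S_\infty\ne\emptyset$, that $U_{F^s}$ has no non-constant units, and that $L=\sum_{i\in I_0}(m/m_i)\Delta_i$. Let $\mathcal T$ be the set of unobstructed faces of largest cardinality $k$. Then $\mathcal T\ne\emptyset$, and
\[
a=1/m,\qquad b=\mathrm{rk}\,\Pic(U)+k.
\]
For every face $A\notin\mathcal T$, in particular for every obstructed face, $N(\Omega^A,d)=O(q^{ad}d^{\,b-2})$. The leading coefficient of $P$ is $\sum_{A\in\mathcal T}\mathsf c_A(d)$, where $\mathsf c_A$ is given by Corollary~\ref{coro:rigid} for $\Omega^A$. No $\mathsf c_A$ is identically zero.
\end{theo}

\begin{proof}
Here $L.\beta=m\kappa(\beta)$. So whenever $\sC_A\ne0$ we have $a_A=1/m$ and $b_A=\dim\sC_A$. The hypothesis on units says that the rays of finite weight span $N_\R$. Hence the $\bar e_i$, $i\in I_0$, span $V$, and $\mathrm{rk}\,\Pic(U)=\#I_0-\dim V$.

If $A$ is unobstructed, then $\sC_A$ contains a vector with full support. Thus $J=E$ and $b_A=\mathrm{rk}\,\Pic(U)+\#A$.

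Now let $A$ be obstructed. We construct an unobstructed face $A''$ with $\dim\sC_{A''}>\dim\sC_A$. Let $J$ be the union of the supports of the elements of $\sC_A$, and put $A'=A\cap J$. Then $\sC_{A'}=\sC_A$. For $j\in J$, the vector $-\bar e_j$ is a non-negative combination of the $\bar e_{j'}$ with $j'\in J$.

Fix $v\in S_\infty$, and let $z\in N_\R^G$ be the vector with image $-\sum_{i\in I_0}\bar e_i$ in $V$. Take a $G_v$-invariant point $\nu$ in the relative interior of the cone of $A'_v$. For small $\epsilon>0$, the point $\nu+\epsilon z$ lies in the relative interior of a $G_v$-stable cone of $\Sigma$ containing $\nu$. This gives a cone $\sigma\supset A'_v$ at $v$. Let $A''$ be the face obtained by adding to $A'$ the elements of $\sigma$ of infinite weight.

Project the identity $\epsilon z=(\nu+\epsilon z)-\nu$ to $V$. It shows that $-\sum_{i\in I_0}\bar e_i$ lies in the cone generated by the $\bar e_j$, $j\in I_0\sqcup A''$. That cone therefore contains $\pm\bar e_i$ for all $i\in I_0$, so it equals $V$. Thus $A''$ is unobstructed.

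The cone $\sC_{A'}$ is a face of $\sC_{A''}$. If the two were equal, then $J=I_0\sqcup A''$, and $A$ would be unobstructed. Hence $\dim\sC_A<\dim\sC_{A''}$.

It follows that $\mathcal T\ne\emptyset$ and that $\dim\sC_A<b$ for all $A\notin\mathcal T$. Theorem~\ref{theo:main} gives the bound for these faces. A face containing an unobstructed face is unobstructed, so the faces in $\mathcal T$ are maximal. They occur in \eqref{eq:inclusion} exactly once, with sign $+1$. This gives the leading coefficient of $P$.

Finally let $A\in\mathcal T$. By maximality of $A$ we have $xp_{A_v}\in\Omega^A_v$ for all $v$. So $\mathsf c_A$ is not identically zero by Proposition~\ref{prop:positive}.
\end{proof}

\begin{rema}
Let $X$ be split, $F=\mathbb F_q(t)$, $S_\infty=\{\infty\}$, and $m_i\in\{1,\infty\}$, and take the standard conditions off $\infty$. Then $N(\Omega^A,d)$ counts the $\A^1$-curves of degree $d$ whose class lies on the face of $\Nef_1(X)$ attached to $A$ in \cite{CLT26}. If $U$ is geometrically $\A^1$-connected, it has no non-constant units \cite[Proposition 1.1]{CLT26}. So Theorem~\ref{theo:obstructed} counts all $\A^1$-curves meeting $T$, and the obstructed faces need not be added to the exceptional set.
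\end{rema}

\end{document}
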